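\documentclass[aps,prb,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{FFLO superfluidity above the BCS critical temperature in the dimensional crossover of lattice fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the critical temperature of the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state in the weakly attractive Hubbard model of coupled chains, including both local and nonlocal fluctuations. Mean-field theory places the highest FFLO temperature at $0.56$ of the balanced BCS critical temperature, and dynamical mean-field theory at about one third. We show that this ratio has no upper bound. It approaches $0.56$ when the interchain hopping $t_\perp$ is large compared with the spin gap $\Delta_s$ of a chain, but grows almost as $\Delta_s/t_\perp$ in the opposite limit. There, polarizing the gas induces superfluidity at temperatures at which the balanced gas is normal. At half filling the ratio diverges as $t_\perp\to0$ at fixed interaction and polarization. At other fillings it exceeds any given number for sufficiently weak interaction and hopping.
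\end{abstract}

\maketitle

A spin imbalance separates the Fermi surfaces of the two species that form a Cooper pair. In the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state, pairing survives by acquiring a finite momentum \cite{FF,LO}. The thermal stability of this state is usually measured by the ratio of its critical temperature $T_{\rm FFLO}$ to the critical temperature $T_{\rm BCS}$ of the balanced system. Weak-coupling mean-field theory gives at most $0.56$ \cite{SaintJames,Buzdin}. For coupled chains, which are considered the most favorable geometry \cite{Parish,Review}, Heikkinen, Kim and T\"orm\"a found about $1/3$ at all the anisotropies they studied with dynamical mean-field theory (DMFT) \cite{HKT}. They left the role of nonlocal fluctuations open. Cluster DMFT later showed that these fluctuations strongly affect $T_{\rm BCS}$ and do not destroy the FFLO state \cite{HKTT}. Diagrammatic Monte Carlo also finds an FFLO instability on the square lattice \cite{Gukelberger}. To our knowledge, no calculation for this model has placed the FFLO state above $T_{\rm BCS}$.

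In this paper, we show that nonlocal fluctuations make $T_{\rm FFLO}/T_{\rm BCS}$ arbitrarily large at the one-dimensional (1D) end of the crossover. The closest earlier works are those of Yang \cite{Yang} and of Zhao and Liu \cite{ZhaoLiu}. They found that weakly attractive polarized chains cross over to a Fermi liquid, and did not determine whether or where that liquid orders. We compute its ordering temperature. We use the multistage renormalization group of Bourbonnais and Caron \cite{BC}, whose one-loop equations in a Zeeman field were studied for repulsive interactions and $d$-wave pairing in Ref.~\cite{Fuseya}. The mechanism has a known counterpart in organic conductors, where the N\'eel temperature rises as pressure reduces the Mott gap \cite{BJ}. A different enhancement by imbalance, for zero-momentum pairs at strong coupling, has been proposed within a $T$-matrix approximation \cite{SunChen}.

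We consider the Hamiltonian of Ref.~\cite{HKT} without the trap,
\begin{align}
\mathcal H={}&-t_\parallel\sum_{il\sigma}(c^\dagger_{il\sigma}c_{i+1,l\sigma}+{\rm h.c.})\nonumber\\
&-t_\perp\sum_{\langle ll'\rangle i\sigma}(c^\dagger_{il\sigma}c_{il'\sigma}+{\rm h.c.})
-\sum_{il\sigma}(\mu+\sigma h)\hat n_{il\sigma}\nonumber\\
&+U\sum_{il}(\hat n_{il\uparrow}-\tfrac12)(\hat n_{il\downarrow}-\tfrac12).
\end{align}
The chains $l$ form a square lattice with sublattice sign $(-1)^l$, and $\sigma=\pm1$ denotes $\uparrow,\downarrow$. The filling $0<n\le1$ is fixed, $v=2t_\parallel\sin(\pi n/2)$ is the Fermi velocity, and $W\sim t_\parallel$ is the band energy scale. The interaction is attractive and weak, $u=|U|/\pi v\ll1$. A balanced chain has the spin gap $\Delta_s\asymp W\sqrt u\,e^{-1/u}$ \cite{LarkinSak}, where $\asymp$ means equality up to a bounded factor. For $\Delta_s\ll h\ll W$ the chain has $n_\uparrow-n_\downarrow\simeq2h/\pi v$.

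Let $R_\sigma$ and $L_\sigma$ be the right- and left-moving fields at the Fermi points $\pm k_{F\sigma}$, with densities $\rho_{R\sigma}$ and $\rho_{L\sigma}$. On each chain they interact through
\begin{align}
\mathcal H_{\rm int}=\pi v\sum_\sigma\int dx\,\big[&-a\,\rho_{R\sigma}\rho_{L,-\sigma}+b\,\rho_{R\sigma}\rho_{L\sigma}\nonumber\\
&-g\,e^{-4i\sigma hx/v}R^\dagger_\sigma L_\sigma L^\dagger_{-\sigma}R_{-\sigma}\big],
\label{eq:int}
\end{align}
with bare values $a=g=u$ and $b=0$. We write $g_c=a-b$. Scattering within one branch produces no logarithm at one loop and enters only the error terms below. At $n=1$ there is also an umklapp term, whose amplitude equals $g_c$ by the pseudospin SU(2) symmetry of the half-filled model \cite{YangZhang}.

In the weak-coupling renormalization group, all diagrams, local or not, are ordered by powers of the running couplings and of logarithms. The results are asymptotic in the same sense as other weak-coupling solutions of the Hubbard model \cite{Shankar,Raghu}. They are not mathematical theorems on long-range order. The basic Cooper or Peierls loop involves two branches whose energies are mismatched by $D$. With cutoff $\Lambda\gg T,|D|$ and Fermi function $f$, it equals $\mathcal L(D)/2\pi v$, where
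\begin{align}
\mathcal L(D)&=\int_{-\Lambda}^{\Lambda}d\xi\,\frac{1-f(\xi+D/2)-f(\xi-D/2)}{2\xi}\nonumber\\
&=\ln\frac{\Lambda}{2\pi T}-\re\psi\Big(\frac12+\frac{iD}{4\pi T}\Big)
\label{eq:loop}
\end{align}
and $\psi$ is the digamma function. We need three properties of this function. First, $\mathcal L(0)=\ln(1.13\Lambda/T)$. Second, $\mathcal L(D)\simeq\mathcal L(0)-\kappa D^2/T^2$ for $|D|\ll T$, with $\kappa=7\zeta(3)/16\pi^2$. Third, $\mathcal L(D)\le\ln(\Lambda/|D|)+{\rm const}$, uniformly in $T$.

We first state the results for $t_\perp\ll\Delta_s\ll h$. Let $g\ll1$ be the backscattering coupling at the scale $h$,
\begin{equation}
\frac1g+\frac12\ln\frac1g=\ln\frac h{\Delta_s}+O(1).
\label{eq:g}
\end{equation}
For $n\ne1$ set $g_c=u$ and $\alpha=(g^2+u^2)/16+O(g^3)$. For $n=1$ set $g_c=u/[1+u\ln(W/t_\perp)]$ and $\alpha=g^2/16+O(g^3)$. The polarized gas develops long-range pair order at the wave vector $Q=k_{F\uparrow}-k_{F\downarrow}$ along the chains, at
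\begin{equation}
T_{\rm FFLO}\asymp t_\perp\Big(\frac{t_\perp}{h}\Big)^{\frac{\alpha}{1-\alpha}}e^{-4/(g+g_c)},
\label{eq:TF}
\end{equation}
provided that
\begin{equation}
\frac{t_\perp}{h}+u^{-s}\frac hW\Big(1+g^2\ln\frac h{t_\perp}\Big)\ll e^{-4/(g+g_c)}.
\label{eq:cond}
\end{equation}
Here $s$ is a fixed positive number whose value plays no role. The second term on the left is absent at $n=1$. The balanced gas orders at
\begin{equation}
T_{\rm BCS}\asymp\Delta_s\Big(\frac{t_\perp}{\Delta_s}\Big)^{\frac{2K}{2K-1}},
\label{eq:TB}
\end{equation}
where $K=1+u/2+O(u^2)$ for $n\ne1$. For $n=1$ one has $K=1$ and an extra factor $[1+u\ln(\Delta_s/t_\perp)]^{1/2}$. Since $\alpha\ln(h/\Delta_s)=O(g)$, we obtain, apart from that logarithm,
\begin{align}
\frac{T_{\rm FFLO}}{T_{\rm BCS}}&\asymp e^{-4/(g+g_c)}\Big(\frac{\Delta_s}{t_\perp}\Big)^{\gamma},\label{eq:ratio}\\
\gamma&=\frac{2K}{2K-1}-\frac1{1-\alpha}=1-O(u)-O(g^2).\nonumber
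\end{align}

At half filling, condition (\ref{eq:cond}) holds automatically as $t_\perp\to0$. \emph{The ratio then diverges as $t_\perp^{-\gamma}$, up to a logarithm, at fixed $U$ and fixed polarization.} At this filling the restriction $h\ll W$ can be dropped. Any partial polarization will do for small enough $|U|$, if $g\simeq|U|/\pi v$ is evaluated with the Fermi velocity of the polarized chain.

Away from half filling, fix $h/\Delta_s$ at a large value. Then $h/W$ is exponentially small in $1/u$. Condition (\ref{eq:cond}) holds from a $U$-independent value of $t_\perp/\Delta_s$ down to values that are doubly exponentially small in $1/u$. The ratio therefore exceeds any given number for weak enough $U$ and $t_\perp$. For $u\lesssim g^2$ its prefactor is $(\Delta_s/h)^4\ln^2(h/\Delta_s)$, by Eq.~(\ref{eq:g}).

No fine tuning of the polarization is needed. Put $h=We^{-x/u}$ and $t_\perp=We^{-y/u}$ with $x<1<y$, so that $g\simeq u/(1-x)$. As $u\to0$,
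\begin{equation}
u\ln\frac{T_{\rm FFLO}}{T_{\rm BCS}}\to y-1-\frac{4(1-x)}{2-x}.
\label{eq:xy}
\end{equation}
Whenever this is positive, condition (\ref{eq:cond}) reduces to $x>4(1-x)/(2-x)$, that is, $x>3-\sqrt5$. Taking $x$ close to one gives $T^{\max}_{\rm FFLO}/T_{\rm BCS}\ge(\Delta_s/t_\perp)^{1-o(1)}$.

To derive Eq.~(\ref{eq:TF}), we lower the energy scale $E=We^{-\ell}$ in three stages. In the first, $h\ll E\ll W$, both $h$ and $t_\perp$ are negligible. Table~\ref{tab:ch} lists the attraction in each channel. Backscattering connects the two opposite-spin pair channels, and also the two equal-spin density waves. The corresponding attraction matrices are
\begin{equation*}
\begin{pmatrix}a&g\\g&a\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}b&g\\g&b\end{pmatrix}.
\end{equation*}
By Eq.~(\ref{eq:loop}), each channel contributes $dA/d\ell=A^2/2$ to the flow of its own attraction $A$. In the sum over channels the $a^2$ and $b^2$ terms cancel, leaving
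\begin{equation}
\frac{da}{d\ell}=\frac{db}{d\ell}=\frac{g^2}2,\qquad\frac{dg}{d\ell}=(a+b)g.
\end{equation}
Hence $a+b=g$ and $a-b=u$. With the known two-loop term, $dg/d\ell=g^2-g^3/2$ \cite{Solyom}, and integration down to $E=h$ gives Eq.~(\ref{eq:g}). At $n=1$ the umklapp leaves this flow unchanged and gives $dg_c/d\ell=-g_c^2$ at all scales. The hopping acquires only the bounded factor $\exp[-\int O(g^2)d\ell]$.

\begin{table}
\caption{\label{tab:ch}Channels with a logarithmic loop, the wave vectors at which the logarithm survives transverse hopping, and their attraction in units of $\pi v$. Channels obtained by exchanging the spins have the same attraction.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Channel&Operator&Wave vector&Attraction\\\hline
FFLO pair&$R_\uparrow L_\downarrow$&$(Q,0,0)$&$a$\\
Density wave&$L^\dagger_\uparrow R_\uparrow$&$(2k_{F\uparrow},\pi,\pi)$&$b$\\
Equal-spin pair&$R_\uparrow L_\uparrow$&$(0,0,0)$&$-b$\\
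Spin-flip wave&$L^\dagger_\downarrow R_\uparrow$&$(k_{F\uparrow}+k_{F\downarrow},\pi,\pi)$&$-a$
\end{tabular}
\end{ruledtabular}
\end{table}

The second stage begins at $E\sim h$. The oscillating factor in Eq.~(\ref{eq:int}) gives the loops with two backscattering vertices a mismatch $D=4h$. The flow of $g$ stops, and no gap opens. The chain is a two-component Luttinger liquid \cite{FK,ZhaoLiu} with
\begin{equation}
a=\tfrac12(g+g_c)+O(g^2),\quad b=\tfrac12(g-g_c)+O(g^2).
\label{eq:ab}
\end{equation}
Its forward couplings are marginal to all orders, apart from the decay of $g_c$ at $n=1$, so this stage may be arbitrarily long. The fermion anomalous dimension is $\alpha=\sum_\nu(K_\nu+K_\nu^{-1}-2)/4$, with charge and spin parameters $K_\nu\simeq1+g_c/2$ and $1-g/2$ \cite{Giamarchi}. This gives the $\alpha$ stated above. At $n=1$ the integral $\int g_c^2d\ell$ converges and contributes only a bounded factor.

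The renormalized hopping is $t_\perp(E)=t_\perp(E/h)^\alpha$. It becomes comparable to $E$ at
\begin{equation}
\tilde t\asymp t_\perp(t_\perp/h)^{\alpha/(1-\alpha)}.
\label{eq:tt}
\end{equation}
Interchain two-particle couplings $J$, including pair tunneling, are generated on the way. In units of $\pi v$ they obey \cite{BC}
\begin{equation*}
dJ/d\ell=O(g)\,J+O(g^2)\,[t_\perp(E)/E]^2+O(J^2).
\end{equation*}
The source grows as $e^{2(1-\alpha)\ell}$, much faster than the homogeneous solution. Thus $J=O(g^2)[t_\perp(E)/E]^2$, and nothing orders during this stage. We stop at a cutoff $\Lambda$ equal to a fixed large multiple of $\tilde t$. There we have weakly interacting fermions with transverse dispersion $\epsilon(\bm k)=-2\tilde t(\cos k_1+\cos k_2)$. Their vertices are given by Eq.~(\ref{eq:ab}), with momentum dependence only at order $g^2$.

The Cooper logarithm at $(Q,0,0)$ survives below $\tilde t$ only if the two Fermi surfaces are warped equally. Let $\delta$ be the variation of $v[k_{F\uparrow}(\bm k)-k_{F\downarrow}(\bm k)]$ over the transverse zone. We need $\delta\ll T_{\rm FFLO}$. A spin dependence of relative order $g^2$ in the hopping would already violate this, so we must exclude it by symmetry. The model with linear dispersion, including backscattering and $t_\perp$, is invariant at any $h$ under
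\begin{equation}
R_\sigma\to(-1)^lR^\dagger_{-\sigma},\qquad L_\sigma\to(-1)^lL^\dagger_{-\sigma}.
\label{eq:S}
\end{equation}
This forces the velocities, the nearest-neighbor hoppings and the couplings $b$ of the two spins to be equal to all orders. The spin-dependent terms that it allows are hopping within one sublattice, of order at most $t_\perp^2/h$, and irrelevant operators suppressed by $E/h$. Both give $\delta/\tilde t\lesssim t_\perp/h$. At $n=1$, Eq.~(\ref{eq:S}) is the exact lattice symmetry $c_{il\sigma}\to(-1)^{i+l}c^\dagger_{il,-\sigma}$, and there is no other contribution.

For $n\neq1$, band curvature breaks this symmetry. The resulting spin differences must be odd in $h$, so they are of relative order $h/W$. The first stage can multiply them by at most $\exp[\int O(g)d\ell]$, which is a power of $g/u$. The anomalous dimensions of the two spins then differ at order $g^2h/W$, and this difference accumulates over the length $\ln(h/t_\perp)$ of the second stage. The left side of Eq.~(\ref{eq:cond}) therefore bounds $\delta/\tilde t$, and that condition ensures $\delta\ll T_{\rm FFLO}$. The mismatch changes the Cooper loop only by $O(\delta^2/T^2)$.

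In the third stage, $E<\Lambda$, we solve the Bethe-Salpeter equation for the pair $R_\uparrow(\bm k)L_\downarrow(-\bm k)$. Its irreducible attraction is
\begin{equation}
A(\bm k,\bm k')=a-\frac{a^2}{2}\langle\mathcal L(D)\rangle_{\bm p}+O(g^2),
\label{eq:kernel}
\end{equation}
where $\langle\cdots\rangle_{\bm p}$ is a transverse zone average and the last term contains no logarithm. The second term is the crossed particle-hole loop, or Gor'kov--Melik-Barkhudarov correction \cite{GMB}. The umklapp at $n=1$ adds terms of the same form. In 1D this loop cancels the Cooper logarithm. Here, with all external momenta on the Fermi surface, its mismatch is
\begin{equation}
D=\epsilon(\bm p)+\epsilon(\bm p-\bm k-\bm k')-\epsilon(\bm k)-\epsilon(\bm k').
\end{equation}
As a function of $p_1$, this is $B\cos(p_1-\theta)+C$ with $\theta=(k_1+k_1')/2$ and $|B|=4\tilde t|\cos\theta|$. Jensen's formula gives $\langle\ln|D|\rangle_{p_1}\ge\ln(|B|/2)$ for every $C$. Therefore
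\begin{equation}
0\le\langle\mathcal L(D)\rangle_{\bm p}\le\ln\frac{\Lambda}{\tilde t\,|\cos\theta|}+{\rm const}
\end{equation}
at all temperatures $T\ll\Lambda$. The bound is square integrable in $(\bm k,\bm k')$. The correction to the constant kernel $a$ thus has operator norm $O(g^2)$, uniformly in $T$. The largest eigenvalue is $a+O(g^2)$, with a nearly constant eigenfunction.

Higher orders do not change this estimate. As usual for a warped Fermi surface \cite{Shankar,ZYD}, each logarithm in an irreducible diagram is cut off by a nonzero trigonometric polynomial in the transverse momenta, and every power of such a logarithm is integrable. The same phase-space restriction gives a quasiparticle damping of order $g^2T^2/\tilde t$, up to logarithms, which is negligible compared with $T$. The instability condition is
\begin{equation}
\tfrac12[a+O(g^2)]\ln(1.13\Lambda/T)=1.
\end{equation}
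Since $g/2\lesssim a\lesssim g$, the error changes $\ln T$ only by $O(1)$. Hence $T\asymp\tilde t\,e^{-2/a}$, which is Eq.~(\ref{eq:TF}).

We next check that no other order sets in first. The only other attractive channel in Table~\ref{tab:ch} is the density wave, with $b=a-g_c$. Since $g_c$ may be smaller than the $O(g^2)$ errors, we again use a symmetry. Form the doublets
\begin{equation*}
\Psi_R=(R_\uparrow,(-1)^lR^\dagger_\downarrow),\qquad\Psi_L=(L_\uparrow,(-1)^lL^\dagger_\downarrow).
\end{equation*}
Independent SU(2) rotations of $\Psi_R$ and $\Psi_L$ preserve the kinetic energy including $t_\perp$, the backscattering, the scattering within a branch, and the spin densities $m_r=\rho_{r\uparrow}-\rho_{r\downarrow}$. With $n_r=\rho_{r\uparrow}+\rho_{r\downarrow}$, the forward part of Eq.~(\ref{eq:int}) is proportional to $g\,m_Rm_L-g_c\,n_Rn_L$. At $g_c=0$, the four operators $\Psi^\dagger_{R\mu}\Psi_{L\nu}$ are therefore exactly degenerate. They are the two pair fields and the two density waves. It follows that the pair eigenvalue exceeds the density-wave eigenvalue by $g_c[1+O(g)]>0$. Band curvature also breaks this symmetry, but its effect is small compared with $g_c\simeq u$ under condition (\ref{eq:cond}), with $s$ chosen large enough.

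At $n=1$ the umklapp splits the two density waves into combinations with attractions $a$ and $a-2g_c$. The first is the exact pseudospin partner of the pair field. The FFLO state is then one of a family of symmetry-related equilibrium states, just as the BCS state is at $h=0$. The splitting $g_c$ decays only logarithmically with $t_\perp$, so it dominates the irrelevant lattice terms. Finally, at any filling, a first-order transition to the balanced superfluid is excluded, because the polarization energy $\sim h^2/v$ far exceeds the pairing energy $\sim\Delta_s^2/v$.

It remains to show that the instability is a true three-dimensional transition. The diagram estimates above omit the immediate neighborhood of the ordering wave vector, where the pair propagator is itself singular. Let $\Delta_\pm$ be the amplitudes of $R_\uparrow L_\downarrow$ and $L_\uparrow R_\downarrow$, and measure $\bm q$ from $\pm(Q,0,0)$. The pair mismatch is $vq_x+\bm q_\perp\cdot\nabla\epsilon$. The expansion of Eq.~(\ref{eq:loop}), together with the usual BCS quartic term, gives the free energy density
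\begin{align}
F=\frac1{2\pi v}\sum_\pm\Big\{\Big[&\ln\frac T{T_{\rm FFLO}}+\kappa\frac{v^2q_x^2+2\tilde t^{\,2}q_\perp^2}{T^2}\Big]|\Delta_\pm|^2\nonumber\\
&+\frac{\kappa}{T^2}|\Delta_\pm|^4\Big\}.
\end{align}
The two amplitudes involve different Fermi sheets and decouple at this order. Both condense, giving the Larkin-Ovchinnikov form $\cos(Qx+\varphi)$. The stiffness is positive in all three directions, with coherence lengths $\xi_\parallel\sim v/T$ and $\xi_\perp\sim\tilde t/T$. The Ginzburg number is
\begin{equation}
Gi\sim\Big(\frac{v}{T\xi_\parallel\xi_\perp^2}\Big)^2\sim\Big(\frac T{\tilde t}\Big)^4\asymp e^{-8/a}\ll1.
\end{equation}
Critical fluctuations shift the transition by a relative amount of order $\sqrt{Gi}$. If the density waves become critical in the same window, they can alter the character of the transition, but the anisotropy $g_c$ still selects the ordered state. This completes the derivation of Eq.~(\ref{eq:TF}).

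Equation~(\ref{eq:TB}) is the known result for coupled spin-gapped chains \cite{EL,Carlson}, and we recall its origin. At $h=0$ the coupling $g$ grows to order one at $E\sim\Delta_s$. Single fermions then tunnel only virtually, which produces a dimensionless Josephson coupling $J\asymp(t_\perp/\Delta_s)^2$. The pair operator has dimension $1/2K$, so $J$ grows as $(\Delta_s/T)^{2-1/K}$. The chains remain thermally disordered until it reaches order one, which gives Eq.~(\ref{eq:TB}). At $n=1$ the marginal coupling $g_c$ adds the square root of a logarithm, as for coupled Heisenberg chains \cite{Schulz}.

The comparison explains the enhancement. \emph{In the balanced gas, the gap that binds the pairs also suppresses their tunneling to order $t_\perp^2/\Delta_s$. Polarization closes the gap and restores coherent tunneling of order $t_\perp$, while the equal warping of the Fermi surfaces preserves the pairing instability.} Single-site DMFT misses this effect because it retains only the momentum average of the particle-hole loop. The $2k_F$ singularity is integrable in that average, so the Cooper logarithm is not canceled and $T_{\rm BCS}$ stays finite as $t_\perp\to0$.

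The same equations describe the other side of the crossover, $\Delta_s\ll t_\perp\ll W$. For $h\ll t_\perp$ the flow stops at $E\sim t_\perp$ with $g\ll1$. The two pair channels remain coupled, with singlet attraction $a+g$ and triplet attraction $a-g=-b\le0$. Hence $T_{\rm BCS}\asymp t_\perp e^{-2/(a+g)}\ll t_\perp$. For $h\lesssim T_{\rm BCS}$ the irreducible vertex is independent of $h$ to leading order and drops out of the ratio:
\begin{equation}
\ln\frac T{T_{\rm BCS}}=\psi\Big(\frac12\Big)-\Big\langle\re\psi\Big(\frac12+i\frac{2h+\bm v\cdot\bm q}{4\pi T}\Big)\Big\rangle_{\rm FS}.
\end{equation}
This is the standard Fermi-surface average, whose optimal $\bm q$ becomes nonzero at $T=0.56\,T_{\rm BCS}$ \cite{SaintJames,Buzdin}.

Stronger fields do not give a higher temperature in this regime. For $T_{\rm BCS}\ll h\ll t_\perp$, the singlet attraction at the scale $h$ is $2/\ln(h/T_{\rm BCS})$. Only one pair channel continues below $h$, with at most half of this attraction, so $T_{\rm FFLO}\lesssim T_{\rm BCS}^2/h$. For $t_\perp\lesssim h\ll W$ the third-stage result gives $T_{\rm FFLO}\lesssim t_\perp e^{-2/a}\ll T_{\rm BCS}$. The maximal ratio thus tends to $0.56$ for $t_\perp\gg\Delta_s$, and the constant and divergent regimes meet at $t_\perp\sim\Delta_s$.

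In conclusion, once nonlocal fluctuations are included, the FFLO critical temperature of the attractive Hubbard model is not limited to any fraction of $T_{\rm BCS}$. The ratio is controlled by $t_\perp/\Delta_s$. It rises from $0.56$ to values of order $(\Delta_s/t_\perp)^\gamma$, with $\gamma$ close to one, as the chains decouple. For the same lattice and interaction, there is then a wide range of temperatures in which the polarized gas is superfluid and the balanced gas is not. Our derivation requires weak coupling and small $t_\perp$, where both temperatures are low on the scale of $t_\parallel$. It does not contradict the value $1/3$ found in Ref.~\cite{HKT} for a trapped gas at $|U|\gtrsim3t_\parallel$ and $t_\perp\ge0.2t_\parallel$. How much of the enhancement persists at those couplings, and at fields close to the spin gap, remains to be determined.

\end{document}
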